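\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{nb}[theo]{Remark}
\newtheorem*{lemmeA}{Lemma A.1}
\def\Z{\mathbb{Z}}
\def\Zs{\mathbb{Z}^d_*}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\la{\langle}
\def\ra{\rangle}

\title[Self-diffusion in symmetric exclusion]{Convexity, explicit bounds and long-range asymptotics for the self-diffusion coefficient of symmetric exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the self-diffusion coefficient of a tagged particle in the symmetric exclusion process depends on the density. For the standard nearest-neighbour model, we prove that it is strictly convex in every dimension $d\geq2$. We also bound it from both sides by explicit rational functions, which shows that the Nakazato--Kitahara approximation is correct to within $7\%$ at every density. Convexity is not a general property of the process: it fails for strongly anisotropic rates. For jumps spread over a large cube it holds again, and we compute the limit of the correction term studied numerically by Asselah, Brito and Lebowitz. The proofs compare the Dirichlet problems at two different densities and reduce the question to one estimate on two exclusion particles.
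\end{abstract}

\maketitle

\section{Introduction}

The symmetric exclusion process describes a gas of particles which perform random walks on $\Z^d$, jumps to occupied sites being suppressed. At equilibrium with density $\rho$, the position $Z_t$ of a tagged particle converges under diffusive scaling to a Brownian motion \cite{KV}. Its \emph{self-diffusion coefficient} in the first coordinate direction is
\begin{equation}\label{defD}
D(\rho)=\lim_{t\to\infty}\frac{1}{2t}\,\mathbb{E}\big[(Z_t\cdot e_1)^2\big].
\end{equation}
This function enters the hydrodynamic equations of coloured and of active lattice gases \cite{Qu,Er}. No closed expression for it is known, even for the \textbf{\textit{standard model}}, where $d\ge2$ and each of the $2d$ nearest-neighbour jumps has rate one. This paper contains three results on its shape.

\begin{enumerate}[(1)\;]
\item For the standard model, \textbf{\textit{$D$ is strictly convex on $[0,1]$ in every dimension $d\geq2$}} (Theorem \ref{main}). The statement becomes false if the rates in different directions are very unequal (Theorem \ref{aniso}).

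\item For the same model we prove the \textbf{\textit{explicit bounds}}
\begin{equation}\label{bounds}
\frac{1-\rho}{1+R\rho\,\dfrac{1+2\rho}{2+\rho}}\;\leq\; D(\rho)\;\leq\;\frac{1-\rho}{1+\dfrac{R\rho}{2-\rho}},
\end{equation}
where $R$ is the effective resistance between $e_1$ and $-e_1$ in $\Z^d\setminus\{0\}$; in the plane, $R=\pi-2$. The ratio of the two bounds is less than $1.07$, and both have the exact slope at $\rho=0$ and at $\rho=1$ (Theorem \ref{main} and Remark \ref{sharp}).

\item When the jumps are uniform over the $N$ sites of a large cube, $D$ is strictly convex and \textbf{\textit{the $1/N$ correction to the mean-field law has an explicit limit}} (Theorem \ref{long}).
\end{enumerate}

Let us first discuss point (1). Kipnis and Varadhan \cite{KV} and Spohn \cite{Sp90} established the positivity of $D$, and a variational formula is given in \cite{Sp90,Sp91}. Varadhan \cite{Va} proved that $D$ is Lipschitz for $d\geq3$. The fact that the correlation factor $D(\rho)/(1-\rho)$ decreases is also due to him, see \cite[Section 2]{ABL}. A similar monotonicity was recently obtained for the walk on dynamical percolation by Zuo and Peres \cite{ZP}. Landim, Olla and Varadhan \cite{LOV} proved that $D$ is of class $C^\infty$ on $[0,1]$. To our knowledge, \textbf{\textit{the sign of the second derivative has remained undetermined}}. Theorem \ref{aniso} shows that it depends on the jump rates, so that a proof of convexity has to be quantitative.

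Our method is as follows. As in \cite{LY,SVY,LOV}, we expand the variational problem according to the degree of the trial function. From the optimizer at one density we then build a divergence-free field at every other density. Thomson's principle (see \cite{Sh} for its use with the bulk diffusion coefficient) yields an explicit function which touches $D$ from below, and we show that this function has positive curvature. The difficulty is that all degrees contribute to the curvature. We control their total by the terms of degree two, with the constant $7/6$ (Lemma \ref{tail}). What is left is a comparison between the Dirichlet form of two exclusion particles and that of a single random walk (Lemma A.1).

As for point (2), the right-hand side of \eqref{bounds} is the approximation proposed in 1980 by Nakazato and Kitahara \cite{NK}. It is what the variational formula gives with linear trial functions, and we claim no novelty for the upper bound. The slopes of $D$ at the two endpoints were computed in \cite{MJB}, and numerical approximations can be found in \cite{DES}. The new part of \eqref{bounds} is the lower bound, which certifies the approximation at all densities.

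Point (3) concerns a question left by Asselah, Brito and Lebowitz \cite{ABL}. They proved that
\begin{equation}\label{defFN}
F_N(\rho)=N\,\frac{(1-\rho)D(0)-D(\rho)}{\rho(1-\rho)D(0)}
\end{equation}
stays between two positive constants. Their simulations suggested that $F_N$ becomes independent of $N$ and is linear in $\rho$. We prove that for cubes the limit exists and is a multiple of $1/(2-\rho)$. In particular, it is not linear.

Section \ref{sec:preli} recalls the variational formula and decomposes it by degree. Section \ref{sec:crit} gives a criterion for convexity which is valid for general rates. It is applied to nearest-neighbour jumps in Section \ref{sec:nn} and to long jumps in Section \ref{sec:long}. The two-particle estimate is proved in Appendix A.

\section{Preliminaries}\label{sec:preli}

\subsection{The model}
Let $p:\Z^d\to[0,\infty)$ be even and finitely supported, with $p(0)=0$. A particle at $x$ jumps to $x+z$ at rate $p(z)$ if that site is empty. We set $\Zs=\Z^d\setminus\{0\}$ and assume that $\Zs$ is connected by the edges $\{x,y\}$ with $p(x-y)>0$. Let $P$ be the set of those $z$ in the support of $p$ which are positive in the lexicographic order. Throughout the paper,
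$$h=1-\rho .$$

Seen from the tagged particle, a configuration is an element $\eta$ of $\{0,1\}^{\Zs}$, and $\mathbb{E}_\rho$ denotes expectation under the Bernoulli measure of density $\rho$. Let $\eta^{xy}$ be $\eta$ with the values at $x$ and $y$ exchanged. Define $(\tau_z\eta)_x=\eta_{x+z}$ for $x\neq-z$, and $(\tau_z\eta)_{-z}=\eta_z$. We shall use the following classical result, see \cite{Sp90} or \cite[Part II, Proposition 6.1]{Sp91}.

\begin{theo}
The coefficient \eqref{defD} is given by
\begin{multline}\label{var}
D(\rho)=\inf_f\Big\{\sum_{z\in P}p(z)\,\mathbb{E}_\rho\Big[(1-\eta_z)\big(z_1+f(\eta)-f(\tau_z\eta)\big)^2\Big]\\
+\frac12\sum_{\{x,y\}\subset\Zs}p(x-y)\,\mathbb{E}_\rho\Big[\big(f(\eta^{xy})-f(\eta)\big)^2\Big]\Big\},
\end{multline}
where the infimum is over functions depending on finitely many sites.
\end{theo}

The first sum is usually written as one half of a sum over all $z$; the terms $z$ and $-z$ are equal. Formula \eqref{var} gives $D(0)=\sum_{z\in P}p(z)z_1^2$ and $D(1)=0$. As an infimum of polynomials, $D$ is upper semicontinuous on $[0,1]$.

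\subsection{Decomposition by degree}
Let $0<\rho<1$. We expand $f$ in the orthonormal basis $\prod_{x\in A}(\eta_x-\rho)/\sqrt{\rho h}$, indexed by the finite sets $A\subset\Zs$. We write $f(A)$ for the coefficients and $f_n$ for their restriction to sets with $n$ elements. We abbreviate $f(\{x\})$ to $f(x)$ and $f(\{x,y\})$ to $f(x,y)$.

Two $n$-element subsets of $\Zs$ form an edge of weight $p(x-y)$ if one is obtained from the other by replacing $x$ with $y$. This graph is infinite and connected. For $n\geq1$, let $\Y_n$ be the completion of the finitely supported functions on it for the norm
$$\|f\|^2=\sum_{\text{edges }\{A,A'\}}p(x-y)\,\big(f(A)-f(A')\big)^2 .$$
For $n=2$, each edge leaves exactly one particle in place. Therefore
\begin{equation}\label{slices}
\|f\|^2=\sum_{x\in\Zs}\E_x(f),\qquad \E_x(f)=\sum_{\{y,y'\}\subset\Zs\setminus\{x\}}p(y-y')\big(f(x,y)-f(x,y')\big)^2 .
\end{equation}

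For $n\geq0$, let $\X_n$ be the $\ell^2$ space, with weights $p(z)$ and norm $|\cdot|$, over the pairs $(z,A)$ such that $z\in P$, $A\subset\Zs\setminus\{z\}$ and $A$ has $n$ elements. We define $\alpha\in\X_0$ by $\alpha(z,\emptyset)=z_1$, and
$$af(z,A)=f(A)-f(A-z),\qquad bf(z,A)=f(A\cup\{z\})-f\big((A-z)\cup\{-z\}\big).$$
Thus $af_n$ and $bf_{n+1}$ belong to $\X_n$, and $|\alpha|^2=D(0)$. \emph{The spaces $\X_n,\Y_n$ and the operators $a,b$ do not depend on the density.}

On the event $\eta_z=0$, which has probability $h$, the factor $(\eta_z-\rho)/\sqrt{\rho h}$ equals $-\sqrt{\rho/h}$. By Parseval's identity, the expression in braces in \eqref{var} is thus the squared norm of
\begin{equation}\label{xi}
\xi_\rho(f)=\Big(\sqrt h\,\alpha-\sqrt\rho\,bf_1\,;\ \big(\sqrt h\,af_n-\sqrt\rho\,bf_{n+1}\big)_{n\geq1}\,;\ (f_n)_{n\geq1}\Big)
\end{equation}
in the Hilbert space $\X_0\oplus\bigoplus_{n\geq1}\X_n\oplus\bigoplus_{n\geq1}\Y_n$.

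\begin{lemme}\label{shift}
For $f\in\Y_n$ one has $|af|^2\leq n\|f\|^2$, with equality if $n=1$.
\end{lemme}

\begin{proof}
Given $(z,A)$, pass from $A$ to $A-z$ by moving the particles by $-z$ one at a time, in increasing lexicographic order. Each target site is vacant, and it differs from $0$ because $z\notin A$. This gives a path of $n$ edges of weight $p(z)$. An edge belongs to at most one such path: it determines $z$ and the moving particle, and the particles already moved are those which precede that one. The Cauchy--Schwarz inequality concludes the proof. For $n=1$, every edge occurs exactly once.
\end{proof}

\subsection{The optimal field}
The closure of the affine space of all $\xi_\rho(f)$ has a unique element of minimal norm. We denote it by $\xi=(X_0;(X_n);(Y_n))$. It is the limit of $\xi_\rho(f^k)$ along any minimizing sequence $(f^k)$. In particular $f^k_n\to Y_n$, and $\sqrt\rho\,bf^k_{n+1}$ converges to
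$$B_0=\sqrt h\,\alpha-X_0\quad\text{if }n=0,\qquad B_n=\sqrt h\,aY_n-X_n\quad\text{if }n\geq1 .$$
For $n\geq1$ let $U_n=\sqrt h\,a^*X_n\in\Y_n$. Minimality means that
\begin{equation}\label{EL}
\la Y_n+U_n,g\ra=\sqrt\rho\,\la X_{n-1},bg\ra
\end{equation}
for every $n\geq1$ and every finitely supported $g$ on $n$-element sets. We put
$$T_n=|X_n|^2,\qquad E_n=\|Y_n\|^2,\qquad E_0=0,\qquad S_n=\sum_{k\geq n}(T_k+E_k),$$
so that $D(\rho)=S_0$. Finally, let $y_0=\sqrt h\,\la X_0,\alpha\ra$ and $y_n=\la U_n,Y_n\ra$ for $n\geq1$. By Lemma \ref{shift},
\begin{equation}\label{CS}
\|U_n\|^2\leq h\,n\,T_n,\qquad y_n^2\leq h\,n\,T_nE_n\qquad(n\geq1).
\end{equation}

\begin{propo}\label{flux}
For every $n\geq0$,
$$y_n=T_n+S_{n+1}=S_n-E_n,\qquad \la X_n,B_n\ra=S_{n+1}.$$
In particular, $D(\rho)=\sqrt h\,\la X_0,\alpha\ra$.
\end{propo}

\begin{proof}
Take $g=f^k_n$ in \eqref{EL} and let $k\to\infty$. This gives
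$$E_n+y_n=\la X_{n-1},B_{n-1}\ra=y_{n-1}-T_{n-1}.$$
Hence $y_n-T_n-S_{n+1}$ is a constant $c$, and $y_n\to c$. By \eqref{CS}, $T_n+E_n\geq2|y_n|/\sqrt n$. The left-hand side is summable, so $c=0$.
\end{proof}

\section{A quantitative criterion for convexity}\label{sec:crit}

In this section the rates $p$ are general. The contribution of the degrees $n\geq2$ to the curvature of $D$ will be measured by
$$W=\sum_{n\geq2}\Big(S_n+\frac{y_n+nT_n}{4}\Big).$$

\subsection{Estimate of the high degrees}

\begin{lemme}\label{tail}
One has $W\leq2S_2$ and $E_2W\leq\frac76S_2^2$. If $E_2=0$, then $S_2=W=0$.
\end{lemme}

\begin{proof}
Let $m_n=(2n+3)/4$. Since $S_n=E_n+y_n$ and $S_{n+1}=y_n-T_n$,
$$m_nS_n-m_{n+1}S_{n+1}-\Big(S_n+\frac{y_n+nT_n}{4}\Big)=\frac{(2n-1)E_n+(n+5)T_n-7y_n}{4}.$$
For $n\geq3$ we have $4(2n-1)(n+5)\geq49n$, so the right-hand side is nonnegative by \eqref{CS}. Summing over $n\geq3$ gives
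$$W\leq S_2+\frac{y_2+2T_2}{4}+\frac94S_3=E_2+\frac72y_2-\frac74T_2 .$$
If $E_2=0$, then $y_2=0$ by \eqref{CS}, and $S_2=W=0$. Otherwise we use $T_2\geq y_2^2/(2E_2)$ to get
$$E_2W\leq E_2^2+\frac72E_2y_2-\frac78y_2^2=\frac76(E_2+y_2)^2-\frac{(2E_2-7y_2)^2}{24}.$$
The middle expression is also at most $2E_2(E_2+y_2)$, because the quadratic form $E^2-\frac32Ey+\frac78y^2$ is positive.
\end{proof}

\subsection{Comparison of two densities}

\begin{propo}\label{crit}
Assume that, for every $\rho\in(0,1)$, one has $D(\rho)>0$ and
\begin{equation}\label{criterion}
W<h\rho\,E_1+\frac{h^2S_1^2}{D(\rho)} .
\end{equation}
Then $D$ is strictly convex on $[0,1]$.
\end{propo}

\begin{proof}
Fix $\rho$ and the corresponding field $\xi$. For another density $\rho'\in(0,1)$, set $h'=1-\rho'$ and
$$r=\frac{\rho'/h'}{\rho/h},\qquad \sigma=\frac{\rho'}{\rho}=\frac{r}{h+\rho r},\qquad\text{so that}\quad\frac{h'}{h}=\frac{\sigma}{r}.$$
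We define a field $\xi'$ by
\begin{align*}
X_0'&=X_0,& X_n'&=\sqrt r\,X_n&&(n\geq1),\\
Y_1'&=\sqrt\sigma\,Y_1,& Y_n'&=\sqrt\sigma\,\big(\sqrt r\,(Y_n+U_n)-U_n\big)&&(n\geq2).
\end{align*}
It has finite norm, because $\sum_n\|U_n\|^2\leq T_1+4W<\infty$.

We have $\sqrt{h'}\,a^*X_n'=\sqrt\sigma\,U_n$ for $n\geq1$. It then follows from \eqref{EL} that
$$\la Y_n'+\sqrt{h'}\,a^*X_n',g\ra=\sqrt{\rho'}\,\la X'_{n-1},bg\ra\qquad(n\geq1).$$
Consequently, for every local $f$,
$$\la\xi',\xi_{\rho'}(f)\ra=\sqrt{h'}\,\la X_0,\alpha\ra=\sqrt{h'/h}\;D(\rho).$$
The Cauchy--Schwarz inequality gives
\begin{equation}\label{minorant}
D(\rho')\geq\frac{h'}{h}\,\frac{D(\rho)^2}{J(r)},
\end{equation}
where $J(r)$ is the squared norm of $\xi'$, namely
$$J(r)=T_0+r\sum_{n\geq1}T_n+\sigma(r)\big(E_1+K(r)\big),\qquad K(r)=\sum_{n\geq2}\big\|\sqrt r\,(Y_n+U_n)-U_n\big\|^2 .$$
The function $J$ is smooth and $J(1)=D(\rho)$, so \eqref{minorant} is an equality at $\rho'=\rho$.

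At $r=1$ we have $\sigma=1$, $\sigma'=h$, $\sigma''=-2h\rho$, and
$$K=\sum_{n\geq2}E_n,\qquad K'=\sum_{n\geq2}(E_n+y_n)=\sum_{n\geq2}S_n,\qquad K''=\frac12\sum_{n\geq2}\big(y_n+\|U_n\|^2\big).$$
Together with \eqref{CS}, this yields
$$J'(1)\geq hS_1,\qquad \tfrac12J''(1)=-h\rho(E_1+K)+hK'+\tfrac12K''\leq W-h\rho E_1 .$$
By \eqref{criterion}, $JJ''<2J'^2$ at $r=1$, which means that $(1/J)''(1)>0$. For any smooth $\Phi$, the second derivative of $\rho'\mapsto h'\Phi(\rho'/h')$ is $\Phi''(\rho'/h')/h'^3$. Hence the right-hand side of \eqref{minorant} has a positive second derivative at $\rho'=\rho$.

Suppose now that $D$ is not strictly convex. Then there is an interval $[\rho_1,\rho_2]$ such that $D$ minus its chord is nonnegative at some interior point. By upper semicontinuity, this difference attains its maximum at an interior point $\rho$. The minorant \eqref{minorant}, minus the same chord, then has a local maximum at $\rho$. This contradicts the sign of its second derivative.
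\end{proof}

\section{Nearest-neighbour jumps}\label{sec:nn}

In this section $d\geq2$, and $p$ is supported by $\N=\{\pm e_1,\dots,\pm e_d\}$, with $p(\pm e_i)=p_i>0$ and $p_1=1$. Thus $D(0)=|\alpha|^2=1$.

\subsection{Reduction to two particles}
Let $\omega(k)=\sum_ip_i(2-2\cos k_i)$ and
$$\psi(x)=\frac{1}{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{2\sin k_1\,\sin(k\cdot x)}{\omega(k)}\,\mathrm{d}k,\qquad\gamma=\psi(e_1)>0 .$$
This is the potential in $\Z^d$ of a unit current from $e_1$ to $-e_1$. It is odd in $x_1$ and even in the other coordinates. It has finite energy and tends to zero at infinity, so its restriction to $\Zs$ belongs to $\Y_1$, by truncation. The part $\gamma<1$ of the current passes through the origin. Removing the origin, we find that $\varphi=\psi/(1-\gamma)$ satisfies
\begin{equation}\label{phi}
\la\varphi,g\ra=g(e_1)-g(-e_1)=\la\alpha,bg\ra\quad(g\in\Y_1),\qquad R:=\|\varphi\|^2=2\varphi(e_1)=\frac{2\gamma}{1-\gamma}.
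\end{equation}

The operator $b$ is bounded on $\Y_2$. Indeed, if $x$ is far from the origin, $\{x,z\}$ is joined to $\{x-z,-z\}$ by moving one particle from $x$ to $x-z$, and the other one around the origin in four steps. The finitely many remaining pairs are joined by arbitrary paths. Every edge is used a bounded number of times.

For $f\in\Y_2$ we set $\ell(f)=\la a\varphi,bf\ra$. The change of variables $(x,z)\mapsto(x-z,-z)$ in the second half of $bf$ gives
\begin{equation}\label{ell}
\ell(f)=\sum_{x\in\Zs}\ \sum_{z\in\N\setminus\{x\}}p(z)\,q_x(z)\,f(x,z),\qquad q_x(z)=\varphi(x)-\varphi(x-z).
\end{equation}
The constant which governs the problem is
$$\kappa=\sup_{f\in\Y_2\setminus\{0\}}\frac{\ell(f)^2}{R\,\|f\|^2}<\infty .$$

\begin{propo}\label{reduction}
For every $\rho\in(0,1)$ there is $\theta\in[0,\kappa\rho]$ such that
\begin{equation}\label{formula}
D(\rho)=h\,\Big(1+R\rho\,\frac{1+\theta}{1+\theta+h}\Big)^{-1}.
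\end{equation}
If $\kappa<\frac67(1+R)$, then $D$ is strictly convex on $[0,1]$.
\end{propo}

\begin{proof}
The functional in \eqref{var} is convex and invariant under the reflections of the coordinates $x_2,\dots,x_d$. We may thus take a minimizing sequence which is invariant under these reflections. Then $bf_1^k=\la\varphi,f^k_1\ra\alpha$, and therefore $X_0=x_0\alpha$ for a scalar $x_0$. By Proposition \ref{flux}, $D=\sqrt h\,x_0$. Introduce
$$u=\frac{\la Y_1,\varphi\ra}{\sqrt R},\qquad v=\frac{\la X_1,a\varphi\ra}{\sqrt R},\qquad\beta=\frac{\la B_1,a\varphi\ra}{\sqrt R}.$$
For $n=1$, equation \eqref{EL} reads $Y_1+U_1=\sqrt\rho\,x_0\varphi$. Using also the definitions of $B_0$ and $B_1$, and the fact that $a$ is an isometry on $\Y_1$, we obtain
\begin{equation}\label{three}
u+\sqrt h\,v=\sqrt{\rho R}\,x_0,\qquad x_0=\sqrt h-\sqrt{\rho R}\,u,\qquad v+\beta=\sqrt h\,u .
\end{equation}
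The components of $U_1$ and $Y_1$ orthogonal to $\varphi$ are opposite, so $y_1\leq\sqrt h\,uv$. Moreover $T_1\geq v^2$. Finally, $\beta$ is the limit of $\sqrt{\rho/R}\,\ell(f_2^k)$. Hence
\begin{equation}\label{two}
E_2\leq S_2=y_1-T_1\leq v\beta,\qquad\beta^2\leq\kappa\rho\,E_2 .
\end{equation}

We claim that $v>0$. If $v\leq0$, then \eqref{two} forces $\beta\leq0$. By \eqref{three} we get $u\leq0$, and then both $x_0\leq0$ and $x_0\geq\sqrt h$, which is absurd. Therefore $\theta=\beta/v$ is well defined, and \eqref{two} gives $0\leq\theta\leq\kappa\rho$. Solving \eqref{three} with $\beta=\theta v$ yields \eqref{formula}. In particular $D\geq h/(1+R\rho)>0$.

We now check \eqref{criterion}. We have $S_1=D-x_0^2=\sqrt{\rho R}\,x_0u$ and $x_0^2=D^2/h$. Also, $E_1\geq u^2$ and $hu^2=(1+\theta)^2v^2$. Therefore
\begin{equation}\label{lower}
h\rho E_1+\frac{h^2S_1^2}{D}\geq h\rho\,u^2(1+RD)\geq\rho\,v^2(1+\theta)^2\,\frac{1+R}{1+R\rho}.
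\end{equation}
On the other hand, Lemma \ref{tail} and \eqref{two} give both $W\leq\frac76\kappa\rho\,v^2$ and $W\leq2\theta v^2$. If $\kappa<\frac67(1+R)$, it follows that
$$(1+R\rho)\,W\leq\rho\,v^2\Big(\frac76\kappa+2R\theta\Big)<\rho\,v^2(1+R)(1+\theta)^2 .$$
Comparing with \eqref{lower}, we obtain \eqref{criterion}. Proposition \ref{crit} concludes the proof.
\end{proof}

\subsection{The standard model}
When all $p_i$ equal $1$, Lemma A.1 states that $R\leq\pi-2$ and $\kappa<\frac67(1+R)$. We arrive at our main result.

\begin{theo}\label{main}
For the standard model in any dimension $d\geq2$, the self-diffusion coefficient is a strictly convex function of $\rho\in[0,1]$, and it satisfies \eqref{bounds}.
\end{theo}

\begin{proof}
Convexity follows from Proposition \ref{reduction} and Lemma A.1. The same lemma gives $\kappa<\frac67(\pi-1)<2$. The right-hand side of \eqref{formula} decreases with $\theta$, and its values at $\theta=2\rho$ and $\theta=0$ are the two bounds in \eqref{bounds}.
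\end{proof}

\begin{nb}\label{sharp}
The ratio of the upper to the lower bound in \eqref{bounds} is
$$1+\frac{2R\rho^2(1-\rho)}{(2+\rho)\big(2+(R-1)\rho\big)}\leq1+(\pi-2)\,\frac{\rho^2(1-\rho)}{2+\rho}<1.07 .$$
Both bounds have slope $-(1+R/2)$ at $\rho=0$ and $-1/(1+R)$ at $\rho=1$. By convexity, all the slopes of $D$ lie between these two values. In the plane, for instance, $-\pi/2\leq D'\leq-1/(\pi-1)$.
\end{nb}

\subsection{Anisotropic rates}
Convexity may fail when the constant $\kappa$ is large.

\begin{theo}\label{aniso}
If $\kappa>3(1+R)$, then $D$ is not convex. This happens for $d=2$, $p_1=1$ and $p_2=M$, as soon as $M$ is large enough.
\end{theo}

\begin{proof}
By \eqref{formula}, the slope of $D$ at $\rho=0$ is $-(1+R/2)$. Let $g\in\Y_2$. Since $a$ and $b$ are bounded on $\Y_1$ and $\Y_2$, we may use in \eqref{xi} the trial function
$$f_1=\tfrac12\sqrt{h\rho}\,\varphi,\qquad f_2=\rho\sqrt h\,g,\qquad f_n=0\quad(n\geq3).$$
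With Lemma \ref{shift}, we get
$$\frac{D(\rho)}{h}\leq\Big(1-\frac{R\rho}{2}\Big)^2+\frac{R\rho}{4}+\rho\,\Big|\frac{\sqrt h}{2}\,a\varphi-\rho\,bg\Big|^2+3\rho^2\|g\|^2 .$$
Therefore, as $\rho\to0$,
$$D(\rho)\leq1-\Big(1+\frac R2\Big)\rho+\Big(\frac{R(1+R)}{4}-\ell(g)+3\|g\|^2\Big)\rho^2+O(\rho^3).$$
The infimum of $3\|g\|^2-\ell(g)$ is $-\kappa R/12$. If $\kappa>3(1+R)$, the graph of $D$ thus passes below its tangent at $0$, and $D$ is not convex.

Let now $d=2$ and $p_2=M$ be large; the constants $c,C>0$ below do not depend on $M$. Since $\frac{1}{2\pi}\int\omega^{-1}\mathrm{d}k_2\leq\big(4M(2-2\cos k_1)\big)^{-1/2}$, we have $\gamma\leq CM^{-1/2}$ and $R\leq CM^{-1/2}$. Put $w(x)=\varphi(x+e_2)-\varphi(x-e_2)$, with $\varphi(0)=0$. This function vanishes on the axis $\{x_1=0\}$ and at $\pm e_1$, and
$$|\widehat w(k)|=\frac{4\,|\sin k_1\sin k_2|}{(1-\gamma)\,\omega(k)}.$$
Integrating over $1\leq k_1\leq2$, $1\leq k_2\sqrt M\leq2$ gives the first of the bounds
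$$\sum_xw(x)^2\geq cM^{-3/2},\qquad\|w\|^2\leq\frac{C}{M}.$$
The second follows from $\sin^2k_2\leq\omega/M$.

Let $L=\lceil M^{1/4}\rceil$. Define $\chi(je_2)=\operatorname{sign}(j)\big(1-(|j|-1)/L\big)_+$ for $j\neq0$, and $\chi=0$ off the axis. Then $\sum\chi^2\leq2L$ and $\|\chi\|^2\leq2M/L+4L$. Take $g(x,y)=w(x)\chi(y)+w(y)\chi(x)$. By \eqref{ell} and \eqref{slices},
$$\ell(g)=M\sum w^2,\qquad\|g\|^2\leq2\|\chi\|^2\sum w^2+2\|w\|^2\sum\chi^2\leq CM^{3/4}\sum w^2 .$$
Hence $\kappa R\geq cM^{5/4}\sum w^2\geq cM^{-1/4}$. For large $M$ this exceeds $3R(1+R)$.
\end{proof}

\section{Long jumps}\label{sec:long}

Here $d\geq1$, and $p=1/N$ on the set $\Lambda=\{z\in\Z^d:0<|z|_\infty\leq L\}$, which has $N=(2L+1)^d-1$ elements. The constants $c,C>0$ depend only on $d$, and $L$ is assumed large.

\begin{lemme}\label{small}
For $f\in\Y_1$ and for $f\in\Y_2$, one has $|bf|^2\leq(C/N)\|f\|^2$.
\end{lemme}

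\begin{proof}
Let $V$ be $\Lambda$ with at most one point removed. Every point of $V$ has at least $cN$ neighbours in $V\cap[-L/2,L/2]^d$, and any two points of the latter set are neighbours. Averaging over the resulting three-step paths, we obtain for every function $g$ on $V$
\begin{equation}\label{poinc}
\frac{1}{N^2}\sum_{y,y'\in V}\big(g(y)-g(y')\big)^2\leq\frac CN\sum_{\{y,y'\}\subset V}p(y-y')\big(g(y)-g(y')\big)^2 .
\end{equation}
For $f\in\Y_1$, write $f(z)-f(-z)=[f(z)-f(y)]+[f(y)-f(-z)]$, average the square over $y\in\Lambda$, and apply \eqref{poinc}.

For $f\in\Y_2$, write $bf(z,\{x\})$ as
$$\big[f(x,z)-f(x,y)\big]+\big[f(x,y)-f(x-z,y)\big]+\big[f(x-z,y)-f(x-z,-z)\big],$$
and average the square over $y\in\Lambda\setminus\{x,x-z\}$. After summation in $x$ and $z$, the first and third terms are bounded by $(C/N)\sum_x\E_x(f)$, by \eqref{poinc}. The second is bounded by $(C/N)\sum_{y\in\Lambda}\E_y(f)$. We conclude with \eqref{slices}.
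\end{proof}

\begin{theo}\label{long}
For $L$ large enough, $D$ is strictly convex on $[0,1]$. Moreover, the function \eqref{defFN} satisfies, uniformly in $\rho\in(0,1)$,
$$\lim_{L\to\infty}F_N(\rho)=\frac{c_d}{2-\rho},\qquad c_d=\frac{6}{\pi^d}\int_{\mathbb{R}^d}\frac{\big(\partial_1s(\zeta)\big)^2}{1-s(\zeta)}\,\mathrm{d}\zeta,\qquad s(\zeta)=\prod_{i=1}^d\frac{\sin\zeta_i}{\zeta_i}.$$
\end{theo}

\begin{proof}
Let $\varepsilon=C/N$ be the constant of Lemma \ref{small}, and assume $\varepsilon\leq6/7$. Set
$$Q=\sup_{f\in\Y_1\setminus\{0\}}\frac{\la\alpha,bf\ra^2}{\|f\|^2},\qquad\text{so that}\quad0<Q\leq\varepsilon D(0).$$
We claim that
\begin{equation}\label{Q}
\frac{h\rho\,Q}{1+h+\varepsilon}\leq hD(0)-D(\rho)\leq\frac{h\rho\,Q}{1+h/(1+\varepsilon)} .
\end{equation}
The first inequality is obtained by taking $f=f_1$ in \eqref{xi}. For the second, Lemmas \ref{shift} and \ref{small} give
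$$h\|f_1\|^2\leq(1+\varepsilon)\big(|\sqrt h\,af_1-\sqrt\rho\,bf_2|^2+\|f_2\|^2\big).$$
Hence the squared norm of $\xi_\rho(f)$ is at least
$$hD(0)-2\sqrt{h\rho Q}\,\|f_1\|+\Big(1+\frac{h}{1+\varepsilon}\Big)\|f_1\|^2,$$
and we minimize over $\|f_1\|$.

By \eqref{Q}, $0<D(\rho)<hD(0)$. This implies $S_1>0$, since $Y_1=0$ would give $X_0=\sqrt h\,\alpha$. Next, Proposition \ref{flux} gives $S_2^2=\la X_1,B_1\ra^2\leq\varepsilon\rho\,T_1E_2$. It also gives $T_1\leq y_1$, whence $T_1\leq hE_1$ by \eqref{CS}. Lemma \ref{tail} now yields $W\leq\frac76\varepsilon\rho\,T_1\leq h\rho E_1$. Thus \eqref{criterion} holds and $D$ is strictly convex.

It remains to find the limit of $NQ/D(0)$. We have $\la\alpha,bf\ra=\sum_zp(z)z_1f(z)$. Extend $f$ to the origin by its mean over $\Lambda$. By \eqref{poinc}, this multiplies its energy by at most $1+C/N$. Up to such a factor, $Q$ is therefore equal to the corresponding supremum on the whole of $\Z^d$, which is
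$$\frac{1}{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{\big(\partial_1\widehat p(k)\big)^2}{1-\widehat p(k)}\,\mathrm{d}k,\qquad\widehat p(k)=\frac1N\Big(\prod_{i=1}^d\frac{\sin(L+\frac12)k_i}{\sin(k_i/2)}-1\Big).$$
At $k=\zeta/L$, we have $\widehat p\to s(\zeta)$ and $L^{-1}\partial_1\widehat p\to\partial_1s(\zeta)$. We also have the elementary bounds
$$1-\widehat p\geq c\min\{1,|\zeta|^2\},\qquad L^{-1}|\partial_1\widehat p|\leq C\min\Big\{|\zeta|,\prod_i(1+|\zeta_i|)^{-1}\Big\}.$$
Since $N\sim(2L)^d$ and $D(0)\sim L^2/6$, dominated convergence gives $NQ/D(0)\to c_d$. The result follows from \eqref{Q}.
\end{proof}

\section*{Appendix A}
\setcounter{equation}{0}\renewcommand{\theequation}{A.\arabic{equation}}

This appendix contains the estimate of $\kappa$ used for Theorem \ref{main}. It relies on two classical facts about the simple random walk. The first is that its return probability in $\Z^3$ is $\pi_3=0.3405\ldots$ \cite{Wa}. The second is the list of the first values of its potential kernel $\mathsf a$ in $\Z^2$ \cite[Section 15]{Spi}:
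\begin{gather*}
\mathsf a(1,0)=1,\qquad\mathsf a(1,1)=\frac4\pi,\qquad\mathsf a(2,0)=4-\frac8\pi,\\
\mathsf a(2,1)=\frac8\pi-1,\qquad\mathsf a(2,2)=\frac{16}{3\pi}.
\end{gather*}

\begin{lemmeA}
For the standard model, $R=\pi-2$ if $d=2$, and $R\leq3/(2d-1)$ if $d\geq3$. In all cases, $\kappa<\frac67(1+R)$.
\end{lemmeA}

\begin{proof}
Write \eqref{ell} as $\ell=\sum_x\ell_x$, where $\ell_x(f)=\sum_zq_x(z)f(x,z)$. We denote by $|q_x|$ the Euclidean norm of $q_x$ on $\N\setminus\{x\}$. We shall repeatedly use the following form of the Cauchy--Schwarz inequality. If $\ell$ is split into parts, each of which has its square bounded by a constant times the energy carried by a set of edges, and if these sets are disjoint, then $\kappa R$ is at most the sum of the constants.

The reflection symmetries of $\varphi$ allow us to assume that $f$ is odd under the reflection of the first coordinate of both particles, and even under the other coordinate reflections.

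\smallskip
\emph{Step 1: the sites $x\notin\N$.} For such $x$, the function $\varphi$ is harmonic at $x$, so that $\sum_zq_x(z)=0$. Join each pair of orthogonal vectors $z,z'\in\N$ by the path $z,\,z+z',\,z'$. These paths have no common edge. If none of them passes through $x$, then, with $g=f(x,\cdot)$,
$$\E_x(f)\geq\frac12\sum_{\{z,z'\}:\,z\perp z'}\big(g(z)-g(z')\big)^2 .$$
The quadratic form on the right has eigenvalue $d-1$ on odd functions, and eigenvalue $d$ on even functions of mean zero. Hence
\begin{equation}\label{generic}
\ell_x(f)^2\leq\frac{|q_x|^2}{d-1}\,\E_x(f).
\end{equation}
If $x=z+z'$ with $z\perp z'$, one term of the sum must be dropped. The odd and even parts of $\delta_z-\delta_{z'}$ are unit vectors. On the plane which they span, the form now has the matrix
$$\begin{pmatrix}d-\frac32&-\frac12\\-\frac12&d-\frac12\end{pmatrix},$$
and it is unchanged on the orthogonal complement. Thus \eqref{generic} holds with $d-1$ replaced by $d-1-1/\sqrt2$.

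\smallskip
\emph{Step 2: the sites $x\in\N$.} Since $\varphi(-x)=-\varphi(x)$, the coefficient of $f(z,z')$ in $\sum_{x\in\N}\ell_x$ is $\varphi(z)+\varphi(z')$. Therefore
\begin{equation}\label{NN}
\sum_{x\in\N}\ell_x(f)=R\sum_{w\in\N,\ w\perp e_1}f(w,e_1).
\end{equation}
Fix such a $w$ and let $t_w=f(w,e_1)$. The function $f(w,\cdot)$ is odd in the first coordinate. Truncate it to $[-|t_w|,|t_w|]$, which does not increase its energy, and give it the value $0$ at $w$, which adds at most $2t_w^2$. By \eqref{phi}, $4t_w^2\leq R\,(\E_w(f)+2t_w^2)$.

Moreover $f(e_1,-e_1)=0$. The path $w,\,w-e_1,\,-e_1$ thus contributes at least $t_w^2/2$ to $\E_{e_1}(f)$, and its mirror image contributes the same to $\E_{-e_1}(f)$. These paths have no common edge for different $w$. Hence $\sum_{x\in\N}\E_x(f)\geq(4/R-1)\sum_wt_w^2$. When $R<4$, we conclude that
\begin{equation}\label{inner}
\Big(\sum_{x\in\N}\ell_x(f)\Big)^2\leq\frac{2(d-1)R^3}{4-R}\sum_{x\in\N}\E_x(f).
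\end{equation}

\smallskip
\emph{Step 3: the case $d\geq3$.} Let $G$ be the Green function of the lattice Laplacian and $\pi_d=G(e_1)/G(0)$ the return probability. We have $G(0)(1-\pi_d)=1/(2d)$, and $G(2e_1)\geq\pi_d^2G(0)$ by the Markov property. Therefore
$$\gamma=G(0)-G(2e_1)\leq\frac{1+\pi_d}{2d}.$$
The number $(1-\pi_d)^{-1}$ is the mean of $(1-d^{-1}\sum_i\cos k_i)^{-1}$ over the torus. It is nonincreasing in $d$, by Jensen's inequality applied to the averages of $d-1$ of the cosines. Thus $\pi_d<0.35$, and
$$R\leq\frac{2.7}{2d-1.35}\leq\frac{3}{2d-1}.$$

Each edge of $\Zs$ has one even and one odd endpoint. So $\sum|q_x|^2$ equals $R$ both over the even sites and over the odd sites. The sites $z+z'$ are even and those of $\N$ are odd. For $x=\pm e_1$, the $2d-1$ values of $q_x$ add up to $\pm1$, whence $|q_x|^2\geq1/(2d-1)$. Steps 1 and 2 now give
\begin{equation}\label{kappa}
\kappa\leq\frac{2(d-1)R^2}{4-R}+\frac{1}{d-1-1/\sqrt2}+\frac{1}{d-1}\Big(1-\frac{2}{(2d-1)R}\Big).
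\end{equation}

If $d\geq4$, then $2(d-1)R\leq3$ and $R\leq3/7$. The three terms in \eqref{kappa} are at most $\frac{21}{25}R$, $0.44$ and $\frac19$, and their sum is less than $\frac67(1+R)$.

If $d=3$, then $R\leq3/5$, and the three terms are at most $\frac{12}{17}R$, $0.774$ and $\frac12-\frac1{5R}$. Hence
$$\kappa-\frac67(1+R)\leq0.417-\Big(\frac{1}{5R}+\frac{18R}{119}\Big).$$
The expression in parentheses decreases on $(0,3/5]$ and exceeds $0.424$ at $R=3/5$. This proves the lemma for $d\geq3$.

\smallskip
\emph{Step 4: the case $d=2$.} Here $\psi(x)=\frac14\big(\mathsf a(x+e_1)-\mathsf a(x-e_1)\big)$. This gives $\gamma=1-2/\pi$, $R=\pi-2$, and
$$\varphi(1,0)=\frac\pi2-1,\qquad\varphi(1,1)=1-\frac\pi4,\qquad\varphi(1,2)=\frac53-\frac\pi2 .$$
Using also the equation satisfied by $\varphi$ at $(1,0)$ and $(1,1)$, we find the currents
\begin{align*}
j_1&=\varphi(1,0)-\varphi(1,1)=\tfrac{3\pi}4-2,& j_2&=\varphi(1,0)-\varphi(2,0)=5-\tfrac{3\pi}2,\\
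j_3&=\varphi(1,1)-\varphi(0,1)=1-\tfrac\pi4,& j_4&=\varphi(1,1)-\varphi(1,2)=\tfrac\pi4-\tfrac23,\\
j_5&=\varphi(1,1)-\varphi(2,1)=\tfrac{3\pi}4-\tfrac73 .
\end{align*}
Let $\Gamma$ be the cycle of the eight sites with $|x|_\infty=1$. For $x\notin\Gamma$ we use \eqref{generic}. The sum of the corresponding constants is
\begin{equation}\label{far}
\sum_{x\notin\Gamma}|q_x|^2=2R-2(2j_1^2+j_2^2)-4j_3^2-4(j_1^2+j_3^2+j_4^2+j_5^2)<0.677 .
\end{equation}

The part $\sum_{x\in\Gamma}\ell_x$ involves only configurations with both particles on $\Gamma$. Put
\begin{gather*}
s_1=f\big(e_1,(1,1)\big),\qquad s_2=f(e_1,e_2),\qquad s_3=f\big(e_1,(-1,1)\big),\\
s_4=f\big((1,1),e_2\big),\qquad s_5=f\big((1,-1),e_2\big).
\end{gather*}
By \eqref{NN}, the symmetries of $f$, and the relation $R/2=j_1+j_3$,
\begin{align*}
\frac14\sum_{x\in\Gamma}\ell_x(f)&=(j_1+j_3)s_2+j_3s_1-j_1s_4-j_5s_3+j_4s_5\\
&=j_3(s_1-s_2)+j_1(s_2-s_4)+j_3(s_2-s_3)+j_3(s_2-s_5)\\
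&\qquad+(j_3-j_5)s_3+(j_3+j_4)s_5 .
\end{align*}
The configuration defining $s_2$ is adjacent to those defining $s_1,s_3,s_4,s_5$. By symmetry, $f$ vanishes on the pairs $\{x,-x\}$ and on $\{(1,1),(-1,1)\}$. The configuration defining $s_3$ has three neighbours among these pairs, and the one defining $s_5$ has two. These nine edges and their images under the coordinate reflections are $36$ distinct edges, and all of them keep both particles on $\Gamma$. Therefore
\begin{multline*}
\sum_{x\in\Gamma}\E_x(f)\geq4\big[(s_1-s_2)^2+(s_2-s_4)^2+(s_2-s_3)^2\\
+(s_2-s_5)^2+3s_3^2+2s_5^2\big].
\end{multline*}
By the Cauchy--Schwarz inequality, the constant for this part is at most
$$4\Big(j_1^2+3j_3^2+\frac{(j_3-j_5)^2}{3}+\frac{(j_3+j_4)^2}{2}\Big)<1.333 .$$
Adding \eqref{far}, we obtain $\kappa R<2.01$. Since $\frac67R(1+R)=\frac67(\pi-2)(\pi-1)>2.09$, the proof is complete.
\end{proof}

\end{document}
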